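\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}{\operatorname{pr}}

\title{Coupled Cluster Degrees of Two-Body Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine how the number of solutions of the coupled cluster equations grows for the two-body Hamiltonians of quantum chemistry, at every truncation level $k\ge2$. For $d$ occupied and $m$ virtual orbitals, the number of unknowns has order $(dm)^k$. We prove that the logarithm of the generic number of isolated solutions has order $(dm)^{k/2+1}$ when $k$ is even, and $(dm)^{(k+1)/2}\log(dm)$ when $k$ is odd. In particular, CCSD has $2^{\Theta(d^2m^2)}$ solutions. The same law holds for the maximal number of simple real solutions, and for the degree of the coupled cluster ground state energy as an algebraic function of the electron integrals. The upper bound comes from a Newton polytope. The lower bound embeds Strassen's degeneration of matrix multiplication in a two-body Hamiltonian. The solution counts extend to CCD and to spin-adapted coupled cluster theory, and the generic count is attained by every molecule in a generic orbital basis.
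\end{abstract}

\section{Introduction}

The stationary states of $d$ electrons in $n=d+m$ orbitals are the solutions of an eigenvalue problem
$$
H\psi=\lambda\psi,\qquad \psi\in\wedge^d\RR^n .
$$
The space $\wedge^d\RR^n$ is exponentially large, but electrons interact in pairs. The Hamiltonian $H$ is therefore a \emph{two-body operator}, specified by $O(n^4)$ integrals. \emph{Coupled cluster (CC) theory} writes $\psi$ as an exponential and keeps only the excitations of level at most $k$ in the exponent \cite{SB}. The levels $k=2,3,4$ are the methods CCSD, CCSDT and CCSDTQ. The result is a polynomial system of moderate size, and the first algebraic question about it is how many solutions it has.

The study of multiple solutions began with \v{Z}ivkovi\'c and Monkhorst \cite{ZM}. Kowalski, Jankowski and Piecuch computed complete solution sets of four-electron models \cite{KJ,PK}, and the counts were far below the B\'ezout number, see also \cite[Remark~4.25]{CL}. Faulstich and Oster \cite{FO} improved on the B\'ezout bound for CCSD and introduced Newton polytopes to the problem. Sverrisd\'ottir and Faulstich \cite{SF} list the number of solutions first among the basic questions on the CC equations.

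Faulstich, Sturmfels and Sverrisd\'ottir \cite{FSS} defined the \emph{CC degree} as the number of solutions when $H$ is a generic symmetric matrix. This invariant has been studied for the Grassmannian \cite{BSS}, for Fock space truncations such as flag and spinor varieties \cite{Sve}, and for CCD with four electrons \cite{FGNP}. A generic matrix, however, couples all electrons at once. Faulstich and Sverrisd\'ottir \cite{FS} consider generic two-body integrals in the spin-adapted setting. To our knowledge, the order of growth of the two-body count was not known for any $k\ge2$.

In this article we find that order for all $k\ge2$. Put $r=\lfloor k/2\rfloor+1$. For fixed $k$ and $d,m\ge k+2$, the generic number of isolated solutions is
\begin{equation}\label{eq:law}
\exp\Theta\big((dm)^r\big)\ \text{ if $k$ is even},\qquad
\exp\Theta\big((dm)^r\log(dm)\big)\ \text{ if $k$ is odd}.
\end{equation}
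The exponent is thus governed by the amplitudes of about half the truncation level. For $k\ge3$ it is of lower order than the exponent $(dm)^k$ of the B\'ezout bound. The article is structured as follows.

Section~\ref{se:eqs} sets up the CC equations in second quantization, following \cite{Sve}. We define three counts: the complex solutions, the real solutions, and the algebraic degree of the ground state energy. Our main result, Theorem~\ref{thm:main}, states that all three obey \eqref{eq:law}. The third count shows that the large number of solutions is intrinsic to the method, since it is already visible in the energy that chemists compute.

Section~\ref{se:upper} proves the upper bound. Theorem~\ref{thm:upper} is an explicit estimate, valid for every two-body Hamiltonian.

In Section~\ref{se:model} we study a model system of quadrics that is built from matrix multiplication. Strassen's degeneration \cite{Str} splits it into many independent small systems. Proposition~\ref{prop:model} counts the resulting solutions and connects them by monodromy.

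Section~\ref{se:ham} realizes the model as a limit of CC equations, which proves the lower bound. The idea of encoding a circuit in a Hamiltonian, and of removing unwanted states by an energy penalty, is borrowed from Hamiltonian complexity \cite{KKR}.

Section~\ref{se:spin} returns to chemistry. Theorem~\ref{thm:spin} treats CCD and the spin-adapted equations. Proposition~\ref{prop:coulomb} shows that the Coulomb integrals of any molecule are generic in a generic orbital basis.

\section{The two-body coupled cluster equations}\label{se:eqs}

Let $a_p^\dagger$ and $a_p$ be the creation and annihilation operators on the Fock space $\wedge\CC^n$. A \emph{two-body Hamiltonian} is an operator
\begin{equation}\label{eq:H}
H=h_0+\sum_{p,q}h_{pq}\,a_p^\dagger a_q+\frac12\sum_{p,q,p',q'}v_{pq,p'q'}\,a_p^\dagger a_{p'}^\dagger a_{q'}a_q
\end{equation}
whose coefficients have all the symmetries of integrals over real orbitals:
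$$
h_{pq}=h_{qp},\qquad v_{pq,p'q'}=v_{qp,p'q'}=v_{p'q',pq}.
$$
These operators form a complex vector space $\cE$. We call $H$ \emph{real} if its coefficients are real. Write $E_{pq}=a_p^\dagger a_q$ and $\widehat E_{pq}=E_{pq}+E_{qp}$. The quartic word in \eqref{eq:H} equals $E_{pq}E_{p'q'}-\delta_{qp'}E_{pq'}$. Hence the real Hamiltonians are the real span of $1$, the operators $\widehat E_{pq}$, and their anticommutators.

The orbitals $i\le d$ are \emph{occupied}, and the $m$ orbitals $a>d$ are \emph{virtual}. We put $\xi_i=a_i$ and $\xi_a=a_a^\dagger$. These $n$ operators generate an exterior algebra. Applying its elements to the reference state $e_1\wedge\dots\wedge e_d$ identifies this algebra with the Fock space. The reference state becomes $1$, and the adjoint of $\xi_p$ becomes the derivative $\partial_p$. For $p\ne q$ we have
\begin{equation}\label{eq:Ehat}
\widehat E_{pq}=
\begin{cases}
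\pm(\xi_p\partial_q+\xi_q\partial_p)&\text{if $p,q$ are both occupied or both virtual},\\
\partial_p\partial_q+\xi_q\xi_p&\text{if $p$ is occupied and $q$ is virtual}.
\end{cases}
\end{equation}
The number operator $N_p=\xi_p\partial_p$ equals $E_{pp}$ or $1-E_{pp}$. So every polynomial of degree at most two in the $N_p$ lies in $\cE$. We call these Hamiltonians \emph{diagonal}. We write $\langle\,,\rangle$ for the bilinear form in which the monomials are orthonormal.

A monomial has \emph{level} $j$ if it has $j$ occupied and $j$ virtual factors. There are $n_j=\binom dj\binom mj$ of these. Let $\cV$ be the span of the monomials of levels $1,\dots,k$. For \emph{cluster amplitudes} $t\in\cV$ we set $\psi=\exp(t)$. The \emph{energy} $\lambda$ is the constant term of $H\psi$, and the \emph{CC equations} are
\begin{equation}\label{eq:CC}
F_H:=(H\psi-\lambda\psi)_{\cV}=0 ,
\end{equation}
where the subscript denotes the projection onto $\cV$. This is the unlinked form of the equations. It is equivalent to the traditional linked form \cite[Theorem~5.11]{FSS}.

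The level $j$ part of $\psi$ is the level $j$ part of $t$ plus a polynomial in amplitudes of lower level. Hence $t\mapsto c=\psi_{\cV}$ is a polynomial automorphism of $\cV$, and we may use $c$ as the unknown. If $H$ is diagonal, with eigenvalue $\lambda_0$ on the reference state, then $F_H(c)=(H-\lambda_0)c$ is linear in $c$.

A solution of a square system is \emph{simple} if the Jacobian is invertible there. By the implicit function theorem, a compact path of simple solutions in a family of systems survives every sufficiently small perturbation of the family. Real solutions of real systems stay real under a real perturbation. We refer to this as \emph{persistence}.

The pairs $(H,c)$ with $c$ a simple solution of \eqref{eq:CC} form a smooth variety $\cX$, which is \'etale over $\cE$. The diagonal Hamiltonians for which $c=0$ is simple form the complement of finitely many hyperplanes in a complex vector space. So the corresponding pairs $(H,0)$ lie in a single connected component $\cX_0$ of $\cX$. This irreducible variety is the \emph{ground state branch}. It contains the solution that perturbation theory produces from the ground state of a gapped Fock operator. We study three numbers, which depend on $d$, $m$ and $k$:
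\begin{itemize}
\item $D_\CC$, the number of isolated solutions of \eqref{eq:CC} for generic $H\in\cE$;
\item $D_\RR$, the largest number of simple real solutions for a real $H\in\cE$;
\item $D_{\rm en}$, the degree of the minimal polynomial of the energy $\lambda\in\CC(\cX_0)$ over $\CC(\cE)$.
\end{itemize}
We call $D_\CC$ the \emph{two-body CC degree}. We have $D_\RR\le D_\CC$ by persistence, and $D_{\rm en}\le[\CC(\cX_0):\CC(\cE)]\le D_\CC$.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $d,m\ge k+2$. Put $r=\lfloor k/2\rfloor+1$, $d_0=\lfloor d/(k+2)\rfloor$, $m_0=\lfloor m/(k+2)\rfloor$ and
$$
\nu=\Big\lceil\frac{3d_0^2}{4}\Big\rceil\Big\lceil\frac{3m_0^2}{4}\Big\rceil(d_0m_0)^{r-2},\qquad
\mu=\begin{cases}1&\text{if $k$ is even},\\ d_0m_0&\text{if $k$ is odd}.\end{cases}
$$
Then $D_\CC$, $D_\RR$ and $D_{\rm en}$ are at least $(1+\mu)^\nu$. Each of these three numbers $D$ satisfies
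$$
\log D=\begin{cases}\Theta\big((dm)^r\big)&\text{if $k$ is even},\\ \Theta\big((dm)^r\log(dm)\big)&\text{if $k$ is odd},\end{cases}
$$
with positive implied constants that depend only on $k$.
\end{theorem}

The proof is completed in Section~\ref{se:ham}. No relation between $d$ and $m$ is assumed, so the theorem covers both a growing molecule and a fixed molecule in a growing basis.

\begin{example}[$d=m$]
At half filling, the first levels of the hierarchy have the following orders.
$$
\begin{array}{l|cccc}
 &\text{CCSD}&\text{CCSDT}&\text{CCSDTQ}&\text{CCSDTQP}\\ \hline
\text{unknowns}&n^4&n^6&n^8&n^{10}\\
\log D&n^4&n^4\log n&n^6&n^6\log n
\end{array}
$$
The exact energy is a root of a characteristic polynomial of degree $\binom nd\le2^n$. For $d=m=16$ this degree is below $2^{30}$, while the CCSD energy has degree at least $2^{144}$.

The explicit lower bound also allows $k$ to grow. For $d=m=4r$ and $k=2r-2$ we get $\nu=\frac9{16}2^{n/4}$. So a truncation of the eigenvalue problem can have doubly exponentially many real solutions.
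\end{example}

\section{Newton polytopes}\label{se:upper}

It is well known that amplitudes of high level enter the CC equations linearly \cite{SB}. We turn this into a volume estimate. Write $n_{<r}=n_1+\dots+n_{r-1}$ and $n_{\le k}=n_1+\dots+n_k$.

\begin{theorem}\label{thm:upper}
For every $H\in\cE$ and $k\ge2$, the number of isolated solutions of \eqref{eq:CC} is at most
\begin{equation}\label{eq:upper}
(k+2)^{n_{<r}}\binom{n_{\le k}}{n_{<r}}\cdot2^{n_r}\cdot
\begin{cases}1&\text{if $k$ is even},\\[2pt] \binom{n_r+n_{r+1}}{n_r}&\text{if $k$ is odd}.\end{cases}
\end{equation}
For CCSD it is also at most $3^{n_1}2^{n_2}$.
\end{theorem}

\begin{proof}
Give weight $j$ to the amplitudes $t$ of level $j$. The level $j$ part of $\psi$ is homogeneous of weight $j$, and $H$ lowers the level by at most two. Hence $\lambda$ has weight at most two, and the equations of level $j$ have weight at most $j+2$. A translation of the unknowns preserves these bounds. So we may assume that all isolated solutions have nonzero coordinates.

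Let $\Delta_s$ be the standard simplex in $\RR^s$, with a vertex at the origin. A monomial in the equations has degree at most $k+2$ in the amplitudes of level below $r$. We look at its remaining factors.

If $k=2r-2$, the weight is at most $2r$. There are then at most two factors of level $r$ and none of higher level, or else a single factor of higher level. If $k=2r-1$, the weight is at most $2r+1<3r$. The only new possibility is one factor of level $r$ together with one of level $r+1$.

All exponent vectors therefore lie in $(k+2)\Delta_{n_{<r}}\times\Gamma$. Here $\Gamma$ is an iterated pyramid of height one over $2\Delta_{n_r}$ if $k$ is even, and over $2\Delta_{n_r}\times\Delta_{n_{r+1}}$ if $k$ is odd. By the theorem of Kouchnirenko and Bernstein \cite{Ber}, the number of isolated solutions in the torus is at most the normalized volume of this polytope. That volume is \eqref{eq:upper}.

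For CCSD, substitute a square for each translated amplitude of level two. The equations then have degrees at most $3$ and $4$, so they have at most $3^{n_1}4^{n_2}$ isolated solutions. Each isolated solution of the original system accounts for $2^{n_2}$ of them.
\end{proof}

We have $n_j\le(dm)^j$ and $\binom{n_r+n_{r+1}}{n_r}\le(e\,dm)^{n_r}$. The first two factors of \eqref{eq:upper} contribute $O((dm)^{r-1}\log(dm))$ to its logarithm. This proves the upper bounds in Theorem~\ref{thm:main}.

\section{Matrix multiplication and a model system}\label{se:model}

We keep the notation of Theorem~\ref{thm:main}. Put $\rho=k+2-r$, so that $\rho=r$ if $k$ is even and $\rho=r+1$ if $k$ is odd. Let
$$
P=\{-\lfloor(d_0-1)/2\rfloor,\dots,\lfloor d_0/2\rfloor\},\qquad
Q=\{-\lfloor(m_0-1)/2\rfloor,\dots,\lfloor m_0/2\rfloor\}.
$$
These intervals have $d_0$ and $m_0$ elements. We write the elements of $\cA=P^r\times Q^r$ as $\alpha=(i_1,i_2;a_1,a_2;w)$, where $w$ collects the labels $i_u\in P$ and $a_u\in Q$ with $3\le u\le r$. We call $\alpha$ \emph{good} if $i_1+i_2\in P$ and $a_1+a_2\in Q$. Exactly $\lceil3d_0^2/4\rceil$ pairs in $P^2$ have their sum in $P$, and similarly for $Q$. So there are $\nu$ good elements.

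Let $\cC=(P\times Q)^{\rho-r}$. This set has $\mu$ elements. Our unknown is a tensor $x=(x_{\alpha,\ell})$, indexed by $\alpha\in\cA$ and $\ell\in\cC$, in the space
$$
U=(\CC^P)^{\otimes\rho}\otimes(\CC^Q)^{\otimes\rho}.
$$
Put $\bar x_\alpha=\sum_\ell x_{\alpha,\ell}$, and let entries with a label out of range be zero. For $\eta>0$ we define a quadratic map $\beta_\eta:U\to U$ by
\begin{equation}\label{eq:beta}
\beta_\eta(x)_{\alpha,\ell}=\sum_{j\in P,\ b\in Q}\eta^{\,j^2+b^2-i_1^2-i_2^2-a_1^2-a_2^2}\;
x_{(i_1,\,j-i_1;\,b-a_2,\,a_2;\,w),\ell}\;\bar x_{(j-i_2,\,i_2;\,a_1,\,b-a_1;\,w)} .
\end{equation}
For fixed $w$ and $\ell$ this is a product of two matrices, with inner index $(j,b)$.

Fix positive integers $e,e'$ and a diagonal matrix $\Lambda$ on $U$ with distinct positive entries $\Lambda_{\alpha,\ell}$. For $\gamma\in U$, the \emph{model system} with parameters $(z,\tau)\in\CC^2$ is
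\begin{equation}\label{eq:model}
(\Lambda+z)\,x=\tau^e\beta_\eta(x)+\tau^{e'}\gamma .
\end{equation}

\begin{proposition}\label{prop:model}
There are $\eta>0$ and a real tensor $\gamma\in U$ of rank one such that, at $(z,\tau)=(0,1)$, the system \eqref{eq:model} has $(1+\mu)^\nu$ simple real solutions with the following properties.
\begin{enumerate}
\item The numbers $\langle\gamma,x\rangle$ are distinct.
\item Each of these solutions is joined to the solution $x=0$ at $(z,\tau)=(0,0)$ by a path of simple solutions.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Degeneration.} Substitute
$$
x_{\alpha,\ell}=\eta^{-2(i_1i_2+a_1a_2)}y_{\alpha,\ell},\qquad
\gamma_{\alpha,\ell}=\eta^{-2(i_1i_2+a_1a_2)}g_{\alpha,\ell},
$$
and divide the equation $(\alpha,\ell)$ by the same factor. We have
$$
j^2-i_1^2-i_2^2+2i_1i_2-2i_1(j-i_1)-2(j-i_2)i_2=(j-i_1-i_2)^2,
$$
and the same identity holds for $b,a_1,a_2$. So the exponent of $\eta$ in \eqref{eq:beta} becomes
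$$
(j-i_1-i_2)^2+(b-a_1-a_2)^2 .
$$
This use of a perfect square is due to Strassen \cite[Theorem~6.6]{Str}. The new system is polynomial in $\eta$. At $\eta=0$, $g=0$ and $\tau=1$ it splits into one block for each $\alpha$:
\begin{equation}\label{eq:split}
(\Lambda_{\alpha,\ell}+z)\,y_{\alpha,\ell}=\begin{cases}y_{\alpha,\ell}\,\bar y_\alpha&\text{if $\alpha$ is good},\\0&\text{otherwise}.\end{cases}
\end{equation}

A \emph{selection} $s$ assigns to each good $\alpha$ an element of $\cC\cup\{\varnothing\}$. There are $(1+\mu)^\nu$ selections. Each defines a solution $y^s(z)$ of \eqref{eq:split}, with $y_{\alpha,\ell}=\Lambda_{\alpha,\ell}+z$ if $s(\alpha)=\ell$, and all other entries zero. The Jacobian determinant of the block $\alpha$ at this solution is
$$
\prod_\ell(\Lambda_{\alpha,\ell}+z)\quad\text{if $y_\alpha$ is zero},\qquad
-(\Lambda_{\alpha,\ell}+z)\prod_{\ell'\ne\ell}(\Lambda_{\alpha,\ell'}-\Lambda_{\alpha,\ell})\quad\text{if }s(\alpha)=\ell .
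$$
Hence $y^s(z)$ is simple unless $-z$ is a diagonal entry of $\Lambda$. For small $(\eta,g)$, the points $y^s(0)$ persist as distinct simple solutions $y^s_{\eta,g}$. They are real when $\eta$ and $g$ are.

For the empty selection, $y=0$ is a simple solution at $z=0$ and $g=0$ for all $\tau\in[0,1]$. This path persists, and it still ends in $y=0$ at $\tau=0$. So for (2) it suffices to join $y^s_{\eta,g}$ to $y^{s'}_{\eta,g}$ when $s$ and $s'$ differ at a single $\alpha$, with $s(\alpha)=\varnothing$ and $s'(\alpha)=\ell$.

\smallskip
\emph{Monodromy.} Keep $\tau=1$. The lines $y^s(z)$ and $y^{s'}(z)$ meet at $z_0=-\Lambda_{\alpha,\ell}$. Since the entries of $\Lambda$ are distinct, the Jacobian at this point becomes invertible when we remove the row and the column $(\alpha,\ell)$. Solving locally for all unknowns except $\zeta=y_{\alpha,\ell}$ leaves one holomorphic equation $\Phi(\zeta,z;\eta,g)=0$. If $\eta=0$ and $g$ is supported on the entry $(\alpha,\ell)$, then
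$$
\Phi=\zeta\,(z-z_0-\zeta)-g_{\alpha,\ell}.
$$
This function of $(\zeta,z)$ has a nondegenerate critical point at $(0,z_0)$. The Morse lemma with parameters gives local coordinates $\zeta_1,\zeta_2$, depending holomorphically on $(\eta,g)$, in which
$$
\Phi=\zeta_1\zeta_2-\kappa(\eta,g),\qquad \kappa(0,0)=0,\qquad\frac{\partial\kappa}{\partial g_{\alpha,\ell}}(0,0)=1 .
$$

Fix a small bidisc in these coordinates. Choose a simple point in it on each of the two lines. Join these points to $y^s(0)$ and $y^{s'}(0)$ by paths of simple solutions on the lines. Both paths persist for small $(\eta,g)$. If moreover $\kappa(\eta,g)\ne0$, then the zero set of $\Phi$ in the bidisc is an annulus that contains the two perturbed points. Its non-simple points are the zeros of $\partial\Phi/\partial\zeta$. They form a discrete set, so they do not disconnect the annulus. Hence $y^s_{\eta,g}$ and $y^{s'}_{\eta,g}$ are joined by a path of simple solutions.

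\smallskip
\emph{Choice of $\gamma$.} Fix $\eta>0$ so small that the above applies and each of the finitely many functions $\kappa(\eta,\cdot)$ has nonzero differential at $0$. We return to the coordinates $x$ and $\gamma$. Let $x^s$ be the solution corresponding to $y^s_{\eta,0}$.

The tensors of rank one form an irreducible cone that spans $U$, and their real points are Zariski dense. So there is a real $\gamma_0$ of rank one on which none of the differentials vanishes, and for which the numbers $\langle\gamma_0,x^s\rangle$ are distinct. Let $\gamma$ be a sufficiently small positive multiple of $\gamma_0$. Then every $\kappa$ is nonzero, which gives (2). Property (1) holds by continuity.
\end{proof}

\section{A Hamiltonian with many solutions}\label{se:ham}

We now realize \eqref{eq:model} inside the CC equations. One amplitude tensor is copied to two disjoint sets of orbitals, and the exponential multiplies the two copies. The product has level $k+2$, so a two-body operator can bring it back to level $k$.

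We choose disjoint sets of orbitals, called \emph{registers}:
$$
I_1,\dots,I_\rho,\ J_1,\dots,J_r\ \text{ (occupied)},\qquad
A_1,\dots,A_\rho,\ B_1,\dots,B_r\ \text{ (virtual)}.
$$
The orbitals in an occupied register are labeled by $P$, and those in a virtual register by $Q$. This is possible because $\rho+r=k+2$. We write $I_u(i)$ for the orbital in $I_u$ with label $i$, and likewise for the other registers. Any leftover orbitals form one further register, which is not used.

The \emph{sector} of a monomial is the formal sum of the registers of its factors. This grades the exterior algebra by the free abelian group on the registers. We write $\psi_S$ for the component of $\psi$ in the sector $S$, and we list the factors of a monomial in a fixed order of the registers. The monomials of the sector
$$
R=\sum_{u=1}^\rho(I_u+A_u)
$$
then span a copy of $U$.

We construct a directed tree of sectors with four legs, which meet in $R$:
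\begin{gather*}
0=O_0\to O_1\to\dots\to O_\rho=R,\qquad Z_2\to Z_3\to\dots\to Z_r=R,\\
R=X_0\to X_1\to\dots\to X_r,\qquad R\to Y_0\to Y_1\to\dots\to Y_r .
\end{gather*}
If $k$ is even, then $Y_0=R$ and the arrow $R\to Y_0$ is omitted. Each arrow $S\to S'$ carries a homogeneous operator $G$ of degree $S'-S$, called its \emph{gate}. Table~\ref{ta:gates} lists the degrees and the gates, and thereby defines all the sectors.

\begin{table}[ht]
\centering
\caption{The gates. Sums run over all labels for which the orbitals exist, and $A_{\rho+1}=A_1$.}\label{ta:gates}
\renewcommand{\arraystretch}{1.4}
\medskip
\begin{tabular}{lll}
arrow & degree & gate\\ \hline
$O_{u-1}\to O_u$ & $I_u+A_{u+1}$ & multiplication by $\omega_u$\\
$X_0\to X_1$ & $B_1-A_1$ & $\sum\eta^{-a_2^2}\,N_{A_2(a_2)}\,\xi_{B_1(a_1+a_2)}\,\partial_{A_1(a_1)}$\\
$X_1\to X_2$ & $J_2-I_2$ & $\sum\eta^{-i_1^2}\,N_{I_1(i_1)}\,\xi_{J_2(i_1+i_2)}\,\partial_{I_2(i_2)}$\\
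$X_{u-1}\to X_u$, $u\ge3$ & $B_u-A_u$ & $\sum\xi_{B_u(a)}\,\partial_{A_u(a)}$\\
$R\to Y_0$, $k$ odd & $-I_\rho-A_\rho$ & $\sum\partial_{I_\rho(i)}\,\partial_{A_\rho(a)}$\\
$Y_0\to Y_1$ & $J_1-I_1$ & $\sum\eta^{-i_2^2}\,N_{I_2(i_2)}\,\xi_{J_1(i_1+i_2)}\,\partial_{I_1(i_1)}$\\
$Y_1\to Y_2$ & $B_2-A_2$ & $\sum\eta^{-a_1^2}\,N_{A_1(a_1)}\,\xi_{B_2(a_1+a_2)}\,\partial_{A_2(a_2)}$\\
$Y_{u-1}\to Y_u$, $u\ge3$ & $J_u-I_u$ & $\sum\xi_{J_u(i)}\,\partial_{I_u(i)}$\\
$Z_{u-1}\to Z_u$, $u\ge3$ & $-J_u-B_u$ & $\sum\partial_{J_u(j)}\,\partial_{B_u(b)}$
\end{tabular}
\end{table}

In the first row, the $\omega_u$ are real elements of the sectors $I_u+A_{u+1}$ with $\omega_1\cdots\omega_\rho=\gamma$. They exist for every real $\gamma\in U$ of rank one. By \eqref{eq:Ehat}, the operator $G+G^\dagger$ is a real element of $\cE$ for every gate $G$.

Let $\Sigma$ be the set of vertices of the tree other than $O_0$. We abbreviate $X=X_r$, $Y=Y_r$ and $Z=Z_2$. All sectors in $\Sigma$ have level between $1$ and $k$. The sector $Z$ has level $k$, and
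$$
X+Y=Z+J_1+B_1+J_2+B_2 .
$$
We close up the tree with the following operator of degree $Z-X-Y$:
$$
W=\sum_{j\in P,\ b\in Q}\eta^{\,j^2+b^2}\,\partial_{J_1(j)}\partial_{B_1(b)}\,\partial_{J_2(j)}\partial_{B_2(b)} .
$$
Replacing each of the two factors $\partial_p\partial_q$ by $\widehat E_{pq}$ gives a real element $\widehat W$ of $\cE$. It is the sum of $W$, $W^\dagger$ and two \emph{mixed terms} of degrees $\pm(J_1+B_1-J_2-B_2)$.

\begin{example}[CCSD]
For $k=2$ we have $Z=R=I_1+A_1+I_2+A_2$. The other sectors in $\Sigma$ are $O_1=I_1+A_2$ and
\begin{align*}
X_1&=I_1+B_1+I_2+A_2,& X&=I_1+B_1+J_2+A_2,\\
Y_1&=J_1+A_1+I_2+A_2,& Y&=J_1+A_1+I_2+B_2 .
\end{align*}
The operator $W$ contracts one occupied and one virtual index of an amplitude in $X$ with those of an amplitude in $Y$. This is a ring term of the CCSD equations.
\end{example}

\begin{lemma}\label{lem:indep}
The sectors in $\Sigma$ are linearly independent. The degrees of the mixed terms do not lie in their span.
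\end{lemma}

\begin{proof}
Since $0$ is a vertex of the tree, it suffices to show that the degrees of the gates are independent. The $2r$ vectors $B_u-A_u$ and $J_u-I_u$ are independent. Modulo these, and up to sign, the other degrees are $I_u+A_{u+1}$ for $1\le u\le\rho$ and $I_u+A_u$ for $3\le u\le\rho$. They correspond to all but two edges of a cycle on the $2\rho$ vertices $I_u,A_u$. These edges form a forest, so the vectors are independent.

Consider the linear form with value $1$ on $I_1$ and $J_1$, value $-1$ on $A_2$ and $B_2$, and value $0$ on the other registers. It vanishes on all degrees in Table~\ref{ta:gates}, and it equals $2$ on $J_1+B_1-J_2-B_2$.
\end{proof}

We choose real linear forms $f_S$ with $f_S(S')=\delta_{S,S'}$ for $S,S'\in\Sigma$. A linear form on sectors acts on monomials as a linear combination of the $N_p$, and we identify it with that operator.

A monomial is \emph{admissible} if its sector lies in $\Sigma$ and, for each $u$, its factors from $I_u$ and $J_u$ have the same label whenever both occur, and likewise for $A_u$ and $B_u$. The condition on labels matters only in the sectors $Z_u$. Let $\cV'\subset\cV$ be the span of the admissible monomials, with coordinate projection $\pr$. The \emph{compressed equations} of $H$ are
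$$
\pr F_H(c)=0,\qquad c\in\cV' .
$$

\begin{lemma}\label{lem:penalty}
There is a real diagonal Hamiltonian $\Pi$ with the following property. Every compact path of pairs $(H,c)$, where $c$ is a simple solution of the compressed equations of $H$, is the limit as $M\to+\infty$ of paths $(H,c_M)$, where $c_M$ is a simple solution of the CC equations of $H+M\Pi$. The energies converge as well, and $c_M$ is real wherever $H$ and $c$ are real.
\end{lemma}

\begin{proof}
Consider the following diagonal Hamiltonians:
\begin{itemize}
\item the linear forms that vanish on $\Sigma$;
\item $f_S^2-f_S$ and $f_Sf_{S'}$, for distinct $S,S'\in\Sigma$;
\item $N_{I_u(i)}N_{J_u(j)}$ for $i\ne j$, and $N_{A_u(a)}N_{B_u(b)}$ for $a\ne b$.
\end{itemize}
The monomials killed by all of them are $1$ and the admissible monomials. A generic real linear combination $\Pi$ kills no other monomial.

Adding $M\Pi$ to $H$ does not change $\lambda$, and $F_{H+M\Pi}(c)=F_H(c)+M\Pi c$. So the CC equations of $H+M\Pi$ are
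$$
\pr F_H(c)=0,\qquad \Pi c+M^{-1}(1-\pr)F_H(c)=0 .
$$
At $M^{-1}=0$ the second group of equations says that $c\in\cV'$, and the Jacobian is block triangular. The claim follows from persistence.
\end{proof}

Next we describe $\psi$ for $c\in\cV'$. Let $\NN\Sigma$ be the monoid generated by $\Sigma$.

\begin{lemma}\label{lem:psi}
Let $c\in\cV'$. Then $\psi_S=0$ unless $S\in\NN\Sigma$, and $\psi_{X+Y}=c_Xc_Y$.
\end{lemma}

\begin{proof}
For $S\ne0$, the component $\psi_S$ equals $t_S$ plus a combination of products $t_{S_1}\cdots t_{S_l}$ with $l\ge2$ and $S_1+\dots+S_l=S$. Induction on the level shows that $t$, and hence $\psi$, is supported on $\NN\Sigma$. This monoid is free by Lemma~\ref{lem:indep}. So $t_S=c_S$ for $S\in\Sigma$, and $\psi_{X+Y}=t_{X+Y}+t_Xt_Y$. Finally, $t_{X+Y}=0$ because $X+Y$ has level $k+2$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $k\ge2$ and $d,m\ge k+2$. There is a real two-body Hamiltonian whose CC equations have at least $(1+\mu)^\nu$ simple real solutions on the ground state branch, with pairwise distinct energies.
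\end{theorem}

\begin{proof}
Define the diagonal Hamiltonian
$$
H_0(z)=\sum_{S\in\Sigma\setminus\{R\}}f_S+f_R\cdot\Big(z+\sum_{p=1}^n2^pN_p\Big).
$$
It kills $1$ and is the identity on the sectors in $\Sigma\setminus\{R\}$. On $R$ it acts as $\Lambda+z$, where $\Lambda$ is diagonal with distinct positive entries. Let $e'=\rho$, and let $e$ be one more than the number of arrows outside the leg $O_0\to\dots\to O_\rho$. Take $\eta$ and $\gamma$ from Proposition~\ref{prop:model}.

By Lemma~\ref{lem:indep} there is a linear form $\hgt$ on the span of $\Sigma$ that increases by one along each arrow. For $\varepsilon>0$ we set
\begin{equation}\label{eq:bigH}
H(z,\tau)=H_0(z)-\tau\varepsilon\sum_{\text{gates }G}(G+G^\dagger)\mp\tau\varepsilon^{\hgt(Z-X-Y)}\,\widehat W ,
\end{equation}
with a sign to be fixed below. This lies in $\cE$, and it is real for real $z$ and $\tau$.

\smallskip
\emph{The compressed equations.} By Lemma~\ref{lem:psi}, an operator of degree $\delta$ contributes to $(H\psi)_S$ only if $S-\delta\in\NN\Sigma$. For $S\in\Sigma\cup\{0\}$, Lemma~\ref{lem:indep} now gives the following.
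\begin{itemize}
\item The gate $G$ of an arrow $S'\to S''$ contributes only to $S=S''$. The contribution is $Gc_{S'}$, with the convention $c_0=1$.
\item Its adjoint $G^\dagger$ contributes only to $S=S'$, unless $S'=0$.
\item The operator $W$ contributes only to $S=Z$. The contribution is $W(c_Xc_Y)$.
\item The operator $W^\dagger$ and the mixed terms contribute nothing.
\end{itemize}
In particular,
\begin{equation}\label{eq:energy}
\lambda=-\tau\varepsilon\,\langle\omega_1,c_{O_1}\rangle .
\end{equation}

Substitute $c_S=\varepsilon^{\hgt(S)}x_S$, and divide the equations in the sector $S$ by $\varepsilon^{\hgt(S)}$. The substitution multiplies every component $\psi_{S'}$ by $\varepsilon^{\hgt(S')}$. Hence the contribution of an operator of degree $\delta$ is multiplied by $\varepsilon^{-\hgt(\delta)}$. The powers of $\varepsilon$ in front of the gates and of $W$ cancel. The terms with $G^\dagger$ and the term $\lambda c_S$ are left with a factor $\varepsilon^2$. At $\varepsilon=0$ we obtain
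\begin{equation}\label{eq:limit}
H_0(z)\,x_S=\tau\sum_{S'\to S}Gx_{S'}\pm\tau\,\delta_{S,Z}\pr W(x_Xx_Y),\qquad S\in\Sigma,
\end{equation}
where $x_0=1$.

\smallskip
\emph{Reduction to the model.} The equations \eqref{eq:limit} with $S\ne R$ express the $x_S$, one after another, as polynomials in $x=x_R$. Eliminating them preserves simple solutions. The leg that starts at $O_0$ contributes $\tau^\rho\omega_1\cdots\omega_\rho=\tau^{e'}\gamma$ to the equation for $R$. For the other three legs we follow the labels, leaving out the powers of $\tau$.

Consider a monomial of $X$ with labels $i_1,j,b,a_2$ in $I_1,J_2,B_1,A_2$. It carries a label $w$ in the registers $I_u,B_u$ with $3\le u\le r$, and for odd $k$ a label $\ell$ in $I_\rho,A_\rho$. Its coefficient in $x_X$ is
$$
\pm\,\eta^{-i_1^2-a_2^2}\,x_{(i_1,\,j-i_1;\,b-a_2,\,a_2;\,w),\ell}.
$$
Consider next a monomial of $Y$ with labels $j',i_2,a_1,b'$ in $J_1,I_2,A_1,B_2$, and a label $w'$ in the registers $J_u,A_u$ with $3\le u\le r$. Its coefficient in $x_Y$ is
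$$
\pm\,\eta^{-i_2^2-a_1^2}\,\bar x_{(j'-i_2,\,i_2;\,a_1,\,b'-a_1;\,w')}.
$$
The operator $W$ imposes $j=j'$ and $b=b'$, and it sums over these labels with weight $\eta^{j^2+b^2}$. The projection $\pr$ imposes $w=w'$. The gates from $Z$ to $R$ delete the duplicate labels. The outcome is $\pm\beta_\eta(x)$.

All signs come from reordering registers, so they do not depend on the labels. We choose the sign in \eqref{eq:bigH} that makes the total sign positive. The equation for $R$ is then exactly the model system \eqref{eq:model}.

By persistence, for small $\varepsilon>0$ the compressed equations of $H(0,1)$ have $(1+\mu)^\nu$ simple real solutions with distinct values $\langle\gamma,c_R\rangle$. Each is joined by a path of simple solutions to a simple solution for $H(0,0)$. We fix such an $\varepsilon$.

\smallskip
\emph{The energies.} Let $(z,\tau)=(0,1)$ and $1\le u<\rho$. The sector $O_u+O_1$ has level at most $\rho\le k$ and is not in $\Sigma$. So $\psi_{O_u+O_1}=c_{O_u+O_1}=0$, and the adjoint of the first gate does not contribute to $O_u$. The compressed equation in the sector $O_u$ is therefore
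$$
(1-\lambda)\,c_{O_u}=\varepsilon\big(\omega_u\,c_{O_{u-1}}+\omega_{u+1}^\dagger\,c_{O_{u+1}}\big).
$$
Put $\pi_u=\langle\omega_1\cdots\omega_u,c_{O_u}\rangle$, and pair this equation with $\omega_1\cdots\omega_u$. The $\omega_u$ involve disjoint registers. Together with \eqref{eq:energy} we get
$$
\pi_0=1,\qquad \pi_1=-\lambda/\varepsilon,\qquad
\pi_{u+1}=\frac{1-\lambda}{\varepsilon}\,\pi_u-\langle\omega_u,\omega_u\rangle\,\pi_{u-1}.
$$
Thus $\langle\gamma,c_R\rangle=\pi_\rho$ is a fixed polynomial in $\lambda$. So our solutions have distinct energies.

Finally, we apply Lemma~\ref{lem:penalty} to the finitely many paths. For large $M$, the CC equations of $H(0,1)+M\Pi$ have $(1+\mu)^\nu$ simple real solutions with distinct energies. Each is joined in $\cX$ to a simple solution for the diagonal Hamiltonian $H(0,0)+M\Pi$. That solution must be $c=0$, so all of them lie on $\cX_0$.
\end{proof}

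\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:lower} gives $D_\RR\ge(1+\mu)^\nu$. Its solutions persist on $\cX_0$, with distinct energies, over a Euclidean open subset of $\cE$. These energies are roots of the minimal polynomial of $\lambda$, so $D_{\rm en}\ge(1+\mu)^\nu$.

We have $d_0m_0\ge dm/(2k+4)^2$ and $\nu\ge\frac9{16}(d_0m_0)^r$. Hence $\nu\log(1+\mu)$ has the asserted order. The matching upper bound for $D_\CC$ was proved in Section~\ref{se:upper}.
\end{proof}

\section{Spin and molecular orbitals}\label{se:spin}

We consider two common variants of \eqref{eq:CC}. In CCD we take $k=2$ and keep only the amplitudes and equations of level two.

In the \emph{closed shell} setting, $d$ and $m$ count doubly occupied and virtual spatial orbitals. Each orbital $p$ has two generators $\xi_{p\uparrow}$ and $\xi_{p\downarrow}$, and $E_{pq}=\sum_\sigma a_{p\sigma}^\dagger a_{q\sigma}$. The Hamiltonians are again spanned by $1$, the $\widehat E_{pq}$ and their anticommutators. They commute with the spin group $\mathrm{SU}(2)$. The \emph{spin-adapted} equations of \cite{FS} are obtained by restricting to the $\mathrm{SU}(2)$-invariant amplitudes.

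\begin{theorem}\label{thm:spin}
The statements of Theorem~\ref{thm:main} on $D_\CC$ and $D_\RR$ hold for CCD. They also hold in the closed shell setting, for CCD and for every $k\ge2$, with or without spin adaptation.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:upper} holds with $n_j$ replaced by the number of unknowns of level $j$, by the same proof.

For the lower bound, we remove the leg $O_0\to\dots\to O_\rho$ from the tree, keeping the vertex $R$. Lemmas~\ref{lem:indep}, \ref{lem:penalty} and \ref{lem:psi} remain valid. Now $\lambda=0$ on $\cV'$, and we obtain the model system with $\gamma=0$. At $(z,\tau)=(0,1)$ it has $(1+\mu)^\nu$ simple real solutions for small $\eta$, by the first step in the proof of Proposition~\ref{prop:model}. For $k=2$ all remaining sectors have level two. This proves the claim for CCD.

In the closed shell setting, we sum each factor $N_p$, $\xi_p\partial_q$ and $\partial_p\partial_q$ in the gates, in $W$ and in $\Pi$ over a common spin index. We regard the two spins in $I_u+A_u$ as the indices of a $2\times2$ matrix. The sector $R$ becomes
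$$
\CC^{\cA}\otimes\mathcal M\otimes C,\qquad \mathcal M=\mathrm{Mat}_2^{\otimes r}.
$$
Here $C=\CC$ if $k$ is even, and $C=\CC^{\cC}\otimes\mathrm{Mat}_2$ if $k$ is odd. Let $\varphi:C\to\CC$ be the identity in the first case and the sum of the traces in the second. For odd $k$ this is the gate of $R\to Y_0$.

We replace $H_0(z)$ by $\sum_{S\in\Sigma}f_S+\widehat K$. For even $k$ we take $\widehat K=K=0$. For odd $k$ we choose distinct $\theta_{ia}>0$, for $i\in I_\rho$ and $a\in A_\rho$, and put
\begin{gather*}
K=\sum\theta_{ia}E_{ai}E_{ia},\\
\widehat K=\tfrac12\sum\theta_{ia}\big(\widehat E_{ia}^{\,2}-E_{ii}+E_{aa}\big)=K+\tfrac12\sum\theta_{ia}\big(E_{ai}^2+E_{ia}^2\big).
\end{gather*}
The last terms have degrees $\pm2(R-Y_0)$, so they do not contribute to the compressed equations. The operator $K$ acts only on the factor $C$. It has eigenvalue $2\theta_{ia}$ on the identity matrix in position $(i,a)$, and it vanishes on the traceless matrices.

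The factor $C$ is present in the $2r-1$ sectors $X_1,\dots,X_r,Z_2,\dots,Z_r$. Put $\Lambda'=(1+K)^{2r-1}$ and $\tau=1$. We let $\varepsilon\to0$, eliminate, and let $\eta\to0$ as before. In place of \eqref{eq:split} we obtain
$$
\Lambda'y_\alpha=y_\alpha*\varphi(y_\alpha),\qquad y_\alpha\in\mathcal M\otimes C,
$$
for good $\alpha$, and $\Lambda'y_\alpha=0$ otherwise. The product $*$ on $\mathcal M$ arises from contracting the spins in $J_u$ and $B_u$. One of these two registers belongs to $X$ and the other to $Y$. So $*$ is matrix multiplication in each factor, in one of the two orders, and it has a two-sided unit $\mathbf 1$.

The matrix $\Lambda'$ is invertible. It has $\mu$ simple eigenvalues $\vartheta$ whose eigenvectors $\chi\in C$ can be scaled so that $\varphi(\chi)=\vartheta$. Each good block therefore has the simple solution $0$ and the $\mu$ real solutions $\mathbf 1\otimes\chi$. The Jacobian at $\mathbf 1\otimes\chi$ is
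$$
\mathrm{id}_{\mathcal M}\otimes(\Lambda'-\vartheta-\chi\varphi).
$$
The second factor sends $\chi$ to $-\vartheta\chi$, and it induces the invertible map $\Lambda'-\vartheta$ on $C/\CC\chi$. So these solutions are simple. Persistence and Lemma~\ref{lem:penalty} give $(1+\mu)^\nu$ simple real solutions of the CC equations.

The connected group $\mathrm{SU}(2)$ acts on the solution set, so it fixes each simple solution. The Jacobian there is equivariant and invertible, hence invertible on the invariants. So these are also simple solutions of the spin-adapted equations.
\end{proof}

The coefficients of a molecular Hamiltonian are integrals. Let $V$ be the Coulomb potential of finitely many nuclei, and let $\phi_1,\dots,\phi_n\in H^1(\RR^3)$ be real and $L^2$-orthonormal. Then
$$
h_{pq}=\int\tfrac12\nabla\phi_p\cdot\nabla\phi_q+V\phi_p\phi_q,\qquad
v_{pq,p'q'}=\iint\frac{\phi_p(x)\phi_q(x)\,\phi_{p'}(y)\phi_{q'}(y)}{|x-y|}\,dx\,dy .
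$$
For spin orbitals one also sums over the spin variables. The next result shows that these integrals satisfy no polynomial relations beyond their symmetries.

\begin{proposition}\label{prop:coulomb}
Fix the nuclei. The set of all pairs $(h,v)$ obtained in this way has nonempty interior in the space of real coefficients. For an open dense set of orthonormal tuples $(\phi_1,\dots,\phi_n)$, the CC equations have exactly $D_\CC$ isolated solutions.
\end{proposition}

\begin{proof}
Choose vectors $u_1,\dots,u_{2L}\in\RR^n$ such that the matrices $\Omega_j=u_ju_j^T$ span $\mathrm{Sym}^2\RR^n$ and the tensors
$$
\Xi_l=\Omega_{2l-1}\otimes\Omega_{2l}+\Omega_{2l}\otimes\Omega_{2l-1}
$$
span $\mathrm{Sym}^2(\mathrm{Sym}^2\RR^n)$. Applying $(\sum_j\Omega_j)^{-1/2}$ to the vectors, we may assume that $\sum_j\Omega_j$ is the identity.

Let $\chi_j$ be normalized translates and dilates of one smooth radial bump function, with radii $s_j$ near $1$ and disjoint supports. For spin orbitals, give them all the same spin. The functions $\phi_p=\sum_j(u_j)_p\,\chi_j$ are orthonormal. Place the centers of $\chi_{2l-1}$ and $\chi_{2l}$ at a distance $\sigma_l$ near $3$. By Newton's theorem, the Coulomb interaction of two of the densities $\chi_j^2$ is the inverse distance of their centers. The same applies to their interaction with the nuclei outside the supports.

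Now move the $L$ pairs far away from each other and from the nuclei. The map $(s,\sigma)\mapsto(h,v)$ converges in $C^1$ to
$$
h=C_1\sum_j s_j^{-2}\,\Omega_j,\qquad
v=C_2\sum_j s_j^{-1}\,\Omega_j\otimes\Omega_j+\sum_l\sigma_l^{-1}\,\Xi_l,
$$
with constants $C_1,C_2>0$. The differential of the limit is surjective by the choice of the $u_j$. So the map is a submersion at some finite separation. This proves the first claim.

Let $\Phi(h,v)$ be a nonzero polynomial outside whose zero set the number of isolated solutions is $D_\CC$. By the first claim, $\Phi$ is nonzero on some tuple. This tuple and any other lie in a common function space of finite dimension greater than $n$. The orthonormal $n$-tuples in that space form a connected real analytic manifold, on which $\Phi$ is analytic and not identically zero. Hence the condition $\Phi\ne0$ is dense. It is open because the integrals are continuous on $H^1$.
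\end{proof}

\begin{remark}[The leading constant]
Theorem~\ref{thm:main} determines the order of $\log D$, but not its leading constant. For CCD and CCSD, as $d,m\to\infty$, our bounds read
$$
\Big(\frac9{1024}-o(1)\Big)\,n_2\ \le\ \log_2D_\CC\ \le\ (1+o(1))\,n_2 .
$$
We have not optimized the sizes of the registers. It remains open whether the upper bound is asymptotically sharp.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ber} D.~N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl., 9 (1975), pp.~183--185.

\bibitem{BSS} V.~Borovik, B.~Sturmfels, and S.~Sverrisd\'ottir, \emph{Coupled cluster degree of the Grassmannian}, J. Symbolic Comput., 128 (2025), 102396.

\bibitem{CL} M.~A. Csirik and A.~Laestadius, \emph{Coupled-cluster theory revisited. Part II: Analysis of the single-reference coupled-cluster equations}, ESAIM Math. Model. Numer. Anal., 57 (2023), pp.~545--583.

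\bibitem{FGNP} F.~M. Faulstich, V.~Galgano, E.~Neuhaus, and I.~Portakal, \emph{On the coupled cluster doubles truncation variety of four electrons}, arXiv:2602.16580, 2026.

\bibitem{FO} F.~M. Faulstich and M.~Oster, \emph{Coupled cluster theory: toward an algebraic geometry formulation}, SIAM J. Appl. Algebra Geom., 8 (2024); arXiv:2211.10389.

\bibitem{FSS} F.~M. Faulstich, B.~Sturmfels, and S.~Sverrisd\'ottir, \emph{Algebraic varieties in quantum chemistry}, Found. Comput. Math. (2024); arXiv:2308.05258.

\bibitem{FS} F.~M. Faulstich and S.~Sverrisd\'ottir, \emph{Algebraic geometry for spin-adapted coupled cluster theory}, arXiv:2601.16646, 2026.

\bibitem{KKR} J.~Kempe, A.~Kitaev, and O.~Regev, \emph{The complexity of the local Hamiltonian problem}, SIAM J. Comput., 35 (2006), pp.~1070--1097.

\bibitem{KJ} K.~Kowalski and K.~Jankowski, \emph{Towards complete solutions to systems of nonlinear equations of many-electron theories}, Phys. Rev. Lett., 81 (1998), pp.~1195--1198.

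\bibitem{PK} P.~Piecuch and K.~Kowalski, \emph{In search of the relationship between multiple solutions characterizing coupled-cluster theories}, in Computational Chemistry: Reviews of Current Trends, vol.~5, World Scientific, 2000.

\bibitem{SB} I.~Shavitt and R.~J. Bartlett, \emph{Many-Body Methods in Chemistry and Physics}, Cambridge University Press, 2009.

\bibitem{Str} V.~Strassen, \emph{Relative bilinear complexity and matrix multiplication}, J. Reine Angew. Math., 375/376 (1987), pp.~406--443.

\bibitem{Sve} S.~Sverrisd\'ottir, \emph{Algebraic varieties in second quantization}, arXiv preprint, May 2025.

\bibitem{SF} S.~Sverrisd\'ottir and F.~M. Faulstich, \emph{Exploring ground and excited states via single reference coupled-cluster theory and algebraic geometry}, J. Chem. Theory Comput., 20 (2024), 8517; arXiv:2405.12238.

\bibitem{ZM} T.~P. \v{Z}ivkovi\'c and H.~J. Monkhorst, \emph{Analytic connection between configuration-interaction and coupled-cluster solutions}, J. Math. Phys., 19 (1978), pp.~1007--1022.

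\end{thebibliography}

\end{document}
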